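# Short proofs of the Peccati–Turchi bounds for min–max statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peccati and Turchi proved a quantitative form of Gordon's comparison inequality, and a Kolmogorov-distance bound for the min–max of a Gaussian-subordinated matrix. We give short, self-contained proofs of both theorems. The first, with its exact constants, follows from a monotonicity observation and the addition of independent noise. Both parts of the second follow from a single estimate, which also improves the rate from $\Delta^{1/3}$ to $\Delta^{1/2}$. No comparison, concentration or anti-concentration theorem is assumed.

## 1. Results

For $v\in\mathbb R^m$ and $1\le k\le m$, let $S_k(v)$ be the sum of the $k$ largest coordinates of $v$. Equivalently,
$$S_k(v)=\max_{|A|=k}\sum_{j\in A}v_j ,$$
so $S_k$ is subadditive and nondecreasing in each coordinate. For an $n\times m$ matrix $x$ with rows $x_1,\dots,x_n$, put
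$$f_k(x)=\min_{i\le n}S_k(x_i).$$
In particular, $f_1(x)=\min_i\max_j x_{ij}$. The letters $a,b$ denote positions $(i,j)$ in a matrix. Gaussian vectors may be degenerate.

The paper [PT] has two main theorems. Theorems A and B below contain its Theorems 1 and 2, respectively.

### Comparison of expectations

For a random matrix $X$, write $\gamma^X_{ab}=\mathbb E(X_a-X_b)^2$. Let $M_{m,k}=\mathbb E S_k(g)$, where $g$ is a standard Gaussian vector in $\mathbb R^m$.

**Theorem A.** *Let $X,Y$ be Gaussian $n\times m$ matrices with the same mean, and let $1\le k\le m$.*

*(i) Suppose that $\gamma^X_{ab}\le\gamma^Y_{ab}$ when $a,b$ are in the same row, and $\gamma^X_{ab}\ge\gamma^Y_{ab}$ when they are in different rows. Then $\mathbb Ef_k(X)\le\mathbb Ef_k(Y)$.*

*(ii) In general, with $\gamma=\max_{a,b}|\gamma^X_{ab}-\gamma^Y_{ab}|$,*
$$|\mathbb Ef_k(X)-\mathbb Ef_k(Y)|\le\sqrt{\frac\gamma2}\,\Bigl(k\sqrt{2-\tfrac1m}\;M_{n,1}+M_{m,k}\Bigr).\tag{1}$$
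*The right side is at most*
$$\sqrt{\gamma k}\,\left[\sqrt{k\Bigl(1-\frac1n\Bigr)\Bigl(2-\frac1m\Bigr)\log n}+\sqrt{\Bigl(1-\frac km\Bigr)\log\binom mk}\,\right].\tag{2}$$

Part (i) and the bound (2) are exactly [PT, Theorem 1].

### Comparison of distributions

Let $F$ be a centered, square-integrable random vector. Call an integrable random matrix $T$ a *Stein matrix* for $F$ if
$$\mathbb E[F_a\,g(F)]=\sum_b\mathbb E[T_{ab}\,\partial_bg(F)]\tag{3}$$
for every $a$ and every bounded $C^1$ function $g$ with bounded gradient. We use two standard integration-by-parts formulas.

- If $F$ is Gaussian, its covariance is a Stein matrix.
- If the entries of $F$ belong to the Malliavin space $\mathbb D^{1,2}$, then $T_{ab}=\langle DF_b,-DL^{-1}F_a\rangle$ is a Stein matrix. This follows from $F_a=-\delta DL^{-1}F_a$, duality and the chain rule [NP, Chapter 2]. It is the setting of [PT].

Let $X$ be a centered Gaussian $n\times m$ matrix with covariance $\Sigma$ and standard deviations $\sigma_{ij}\ge\sigma>0$. Let $F$ be a centered $n\times m$ random matrix with Stein matrix $T$. Put
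$$\Delta=\mathbb E\max_{a,b}|T_{ab}-\Sigma_{ab}|,\qquad \alpha=\frac1n\sum_{i=1}^n\mathbb E\max_j\frac{X_{ij}}{\sigma_{ij}},$$
$$d_K=\sup_{\tau\in\mathbb R}\bigl|\mathbb P(f_1(F)\le\tau)-\mathbb P(f_1(X)\le\tau)\bigr|.$$

**Theorem B.** *We have*
$$d_K\le\frac{20\,n(1+\alpha)}{\sigma}\sqrt{\Delta\log(enm)}.\tag{4}$$
*Consequently, for an absolute constant $C$,*
$$d_K\le C\sigma^{-2/3}\max(1,\alpha^2)^{1/3}\,n^{2/3}(\log nm)^{1/3}\Delta^{1/3}\qquad(nm\ge2),\tag{5}$$
$$d_K\le C\sigma^{-2/3}(\log m)^{1/3}\,n^{2/3}(\log nm)^{1/3}\Delta^{1/3}\qquad(m\ge2).\tag{6}$$

Inequality (6) is [PT, Theorem 2(b)]. Inequality (5) implies [PT, Theorem 2(a)], which has the additional terms $\log(n/\log nm)$ and $\log(1/\Delta)$ inside the maximum. The restrictions $nm\ge2$ and $m\ge2$ are implicit in [PT], since otherwise the logarithmic factors vanish.

We do not need the assumption of [PT] that the min–max is attained at a unique position. Nor do we need their upper bound on the variances in part (a).

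### Previous work

Theorem A(i) for $n=k=1$ is the Sudakov–Fernique inequality, extended to nonzero means by Vitale [V]. The cases $k=1$ and $n=1$ go back to Gordon [G1, G2]. Chatterjee [C] proved (2) for $n=k=1$ by computing the Hessian of the soft maximum. Peccati and Turchi extended that computation to all $n,m,k$.

Theorem 2 of [PT] extends results for maxima by Chernozhukov, Chetverikov and Kato [CCK] and by Koike [Ko]. For maxima, that is, for $n=1$, the rate $\Delta^{1/2}$ is already known [CCKK1].

The original proofs are the only ones I know of the two theorems in full generality. The later paper [CCW] uses the same smoothing function with $k=1$, and the recent account in [GS] refers to [PT] for the stability of Gordon's inequality.

### What is new

**Theorem A.** The proof in [PT] takes six lemmas. It builds a two-parameter approximation of $f_k$ from a sum over $k$-subsets and computes its Hessian. It determines the signs of the Hessian through an inequality for symmetric polynomials, estimates its size, and optimizes the parameters.

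All of these computations can be omitted. The signs are visible on $f_k$ itself. The size of the Hessian is irrelevant, because (ii) follows from (i) applied to perturbed matrices. This also gives the bound (1), which is optimal within a factor $\sqrt2$ for every $n,m,k$.

**Theorem B.** The proof in [PT] uses a density formula for the min–max and two separate anti-concentration inequalities. These rest on three lemmas of [CCK], Gaussian concentration, and Nazarov's inequality [N]. We replace all of this by one application of (3). A single argument then proves both parts and gives the square-root rate for every $n$.

**Borrowed ideas.** Deducing a comparison from the signs of mixed derivatives is Kahane's method [Ka]. For its use with nonsmooth functions, see [LT, §3.3] and [FR, Chapter 8]. Adding independent variables to meet the hypotheses of a comparison theorem is also a classical device. The point here is a choice of noise that yields (2) exactly.

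In Section 4 we keep the $k=1$ smoothing function of [PT]. As in [CCKK1], we exploit the fact that derivatives of the test function are supported in a thin layer. A bound of the type in Lemma 2, in terms of the Gaussian width and uniform in the thresholds, appears in [CCKK2]. I claim no priority for that lemma, but prove it in full.

## 2. Two standard facts

**Lemma 1 (interpolation).** *Let $F$ have Stein matrix $T$. Let $X$ be centered Gaussian with covariance $\Sigma$, independent of $(F,T)$, and put $Z_t=\sqrt t\,F+\sqrt{1-t}\,X$. If $\varphi\in C^2$ has bounded first and second derivatives, then*
$$\mathbb E\varphi(F)-\mathbb E\varphi(X)=\frac12\int_0^1\mathbb E\sum_{a,b}(T_{ab}-\Sigma_{ab})\,\partial_{ab}\varphi(Z_t)\,dt .$$

*Proof.* For $0<t<1$,
$$\frac d{dt}\mathbb E\varphi(Z_t)=\frac12\sum_a\mathbb E\Bigl[\partial_a\varphi(Z_t)\Bigl(\frac{F_a}{\sqrt t}-\frac{X_a}{\sqrt{1-t}}\Bigr)\Bigr].$$
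Apply (3) to $F$ with $X$ fixed, and to $X$ with $F$ fixed. Then integrate in $t$. ∎

Second, if $g_1,\dots,g_N$ are centered Gaussian variables with variances at most $v$, then
$$\mathbb E\max_l g_l\le\sqrt{2v\log N}.\tag{7}$$
Indeed, Jensen's inequality gives $\exp(\lambda\,\mathbb E\max_l g_l)\le Ne^{\lambda^2v/2}$ for every $\lambda>0$.

## 3. Proof of Theorem A

Write $f=f_k$ and $S=S_k$.

### Part (i): monotonicity

The function $f$ is Lipschitz. Outside finitely many hyperplanes, it is locally the sum of $k$ fixed entries, and $\partial f/\partial x_{ij}$ is the indicator of the set
$$E_{ij}=\bigl\{x:\ \text{fewer than $k$ entries of row $i$ exceed $x_{ij}$, and } S(x_i)<S(x_{i'})\text{ for all }i'\ne i\bigr\}.$$
Raising another entry of row $i$ can only make these conditions harder to satisfy. Raising an entry of another row can only make them easier.

Let $u=f*\rho$, where $\rho$ is a smooth probability density supported in $[-\varepsilon,\varepsilon]^{n\times m}$. Then $|u-f|\le k\varepsilon$, and $u$ has bounded first and second derivatives. The function $\partial_au=\mathbf 1_{E_a}*\rho$ inherits the two monotonicity properties. So for $a\ne b$,
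$$\partial_{ab}u\le0\ \text{ if $a,b$ are in the same row},\qquad \partial_{ab}u\ge0\ \text{ otherwise}.\tag{8}$$
Moreover $\sum_a\partial_au=k$, so every row and column of the Hessian of $u$ sums to zero.

Put $Q=\operatorname{Cov}(Y)-\operatorname{Cov}(X)$. Since $X$ and $Y$ have the same mean $\mu$, we have $\gamma^Y_{ab}-\gamma^X_{ab}=Q_{aa}+Q_{bb}-2Q_{ab}$. Therefore
$$\sum_{a,b}Q_{ab}\,\partial_{ab}u=-\frac12\sum_{a\ne b}(\gamma^Y_{ab}-\gamma^X_{ab})\,\partial_{ab}u\ \ge\ 0,$$
by (8) and the hypothesis.

Take $X$ and $Y$ independent, and apply Lemma 1 to $Y-\mu$, $X-\mu$ and $\varphi=u(\mu+\cdot)$. It gives $\mathbb Eu(X)\le\mathbb Eu(Y)$. Let $\varepsilon\to0$. ∎

### Part (ii): adding noise

Let $\xi_i$ and $\eta_{ij}$ be independent standard Gaussian variables, independent of $X$ and $Y$. Center the rows of $\eta$ by setting $\zeta_{ij}=\eta_{ij}-\frac1m\sum_l\eta_{il}$. Define
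$$X'_{ij}=X_{ij}+s\,\xi_i,\qquad Y'_{ij}=Y_{ij}+r\,\zeta_{ij},\qquad r=\sqrt{\gamma/2},\quad s=r\sqrt{2-1/m}.$$
For $a\ne b$, the noise changes the squared increments as follows.

| | $\gamma^{X'}_{ab}-\gamma^X_{ab}$ | $\gamma^{Y'}_{ab}-\gamma^Y_{ab}$ |
|---|---|---|
| same row | $0$ | $\gamma$ |
| different rows | $\gamma(2-1/m)$ | $\gamma(1-1/m)$ |

Within a row, $Y$ gains $\gamma$ more than $X$. Across rows, $X$ gains $\gamma$ more than $Y$. Hence $X',Y'$ satisfy the hypothesis of (i), and
$$\mathbb Ef(X')\le\mathbb Ef(Y').$$

Let $I$ be the first row at which $S(Y_i)$ is minimal. Then
$$f(X')\ge f(X)+ks\min_i\xi_i,\qquad f(Y')\le S(Y_I+r\zeta_I)\le f(Y)+rS(\zeta_I).$$
Since $I$ is independent of $\zeta$, we have $\mathbb ES(\zeta_I)=\mathbb ES(\zeta_1)$. This equals $M_{m,k}$, because $S(\zeta_1)=S(\eta_1)-\frac km\sum_l\eta_{1l}$. Taking expectations gives
$$\mathbb Ef(X)-\mathbb Ef(Y)\le ks\,M_{n,1}+r\,M_{m,k}.$$
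Exchanging $X$ and $Y$ proves (1).

Finally, $S(\zeta_1)$ is a maximum of $\binom mk$ centered Gaussian variables, each of variance $k(1-k/m)$. By (7),
$$M_{m,k}\le\sqrt{2k\Bigl(1-\frac km\Bigr)\log\binom mk},\qquad\text{and likewise}\qquad M_{n,1}\le\sqrt{2\Bigl(1-\frac1n\Bigr)\log n}.$$
Substituting these into (1) gives exactly (2). ∎

## 4. Proof of Theorem B

Write $f=f_1$ and $K=n(1+\alpha)/\sigma$. Let $\|\cdot\|_1$ denote the sum of the absolute values of the entries of a matrix.

For $\beta>0$ and any dimension $d$, the soft maximum $\Lambda(v)=\beta^{-1}\log\sum_{j\le d}e^{\beta v_j}$ satisfies
$$0\le\Lambda(v)-\max_jv_j\le\beta^{-1}\log d.$$
Its gradient $p$ is a probability vector. Its Hessian $\beta(\operatorname{diag}p-pp^{\mathsf T})$ is positive semidefinite, and $\|\nabla^2\Lambda\|_1\le2\beta$.

### Anti-concentration

**Lemma 2.** *Let $W$ be a centered Gaussian vector in $\mathbb R^m$ with unit variances. Let $c\in\mathbb R^m$ and $M=\max_j(W_j+c_j)$. For every bounded interval $J$,*
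$$\mathbb P(M\in J)\le|J|\;\mathbb E(\max_jW_j)_+\le|J|\,\bigl(1+\mathbb E\max_jW_j\bigr).$$

*Proof.* Let $R$ be the covariance of $W$. Let $h:\mathbb R\to[0,1]$ be nondecreasing, with bounded continuous derivative. Evaluate $\Lambda$ and its derivatives at $W+c$. By (3),
$$\mathbb E(\max_jW_j)_+\ \ge\ \mathbb E\Bigl[h(\Lambda)\sum_jp_jW_j\Bigr]=\mathbb E\bigl[h'(\Lambda)\,p^{\mathsf T}Rp\bigr]+\mathbb E\bigl[h(\Lambda)\operatorname{tr}(R\,\nabla^2\Lambda)\bigr].$$
The last term is nonnegative, because both matrices are positive semidefinite.

Let $\beta\to\infty$. Then $\Lambda\to M$, and $p$ tends to the uniform distribution on the maximizing indices. Two indices $j,l$ can tie with positive probability only if $R_{jl}=1$. So $p^{\mathsf T}Rp\to1$ almost surely, and bounded convergence gives
$$\mathbb Eh'(M)\le\mathbb E(\max_jW_j)_+.$$
For any $\lambda>|J|$ we can choose $h$ with $h'=1/\lambda$ on $J$. This proves the first inequality. The second follows from $(\max_jW_j)_+\le\max_jW_j+|W_1|$. ∎

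It follows that, for every deterministic matrix $z$, every $y\in\mathbb R$ and all $s,\delta>0$,
$$\mathbb P\bigl(|f(z+sX)-y|\le\delta\bigr)\le\frac{2K\delta}{s}.\tag{9}$$
Indeed, on this event some row $i$ satisfies $|\max_j(z_{ij}+sX_{ij}-y)|\le\delta$, and hence
$$\Bigl|\max_j\Bigl(\frac{X_{ij}}{\sigma_{ij}}+\frac{z_{ij}-y}{s\sigma_{ij}}\Bigr)\Bigr|\le\frac{\delta}{s\sigma}.$$
Apply Lemma 2 and sum over $i$.

### Proof of (4)

Fix $\varepsilon>0$, and put $\ell=\log(enm)\ge1$ and $\beta=\ell/\varepsilon$. Define
$$u(x)=-\Lambda\bigl(-\Lambda(x_1),\dots,-\Lambda(x_n)\bigr).$$
Then $|u-f|\le\varepsilon$. By the chain rule, $\nabla u$ is a probability vector and $\|\nabla^2u\|_1\le4\beta$, since each of the two layers contributes at most $2\beta$.

Let $\theta$ equal $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$, with $\theta'(t)=-\cos^2(\pi t/2)$ in between. Then $\theta\in C^2$, $|\theta'|\le1$ and $|\theta''|\le2$. For $y\in\mathbb R$, the function $\varphi=\theta((u-y)/\varepsilon)$ satisfies
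$$\mathbf 1_{\{f\le y-2\varepsilon\}}\le\varphi\le\mathbf 1_{\{f\le y+2\varepsilon\}},\qquad \|\nabla^2\varphi\|_1\le\frac{6\ell}{\varepsilon^2}\,\mathbf 1_{\{|f-y|\le2\varepsilon\}}.\tag{10}$$

Take $X$ independent of $(F,T)$, and apply Lemma 1. Conditionally on $(F,T)$, use (9) with $z=\sqrt t\,F$ and $s=\sqrt{1-t}$. This gives
$$\begin{aligned}|\mathbb E\varphi(F)-\mathbb E\varphi(X)|&\le\frac{3\ell}{\varepsilon^2}\int_0^1\mathbb E\Bigl[\max_{a,b}|T_{ab}-\Sigma_{ab}|\;\mathbf 1_{\{|f(Z_t)-y|\le2\varepsilon\}}\Bigr]dt\\&\le\frac{3\ell}{\varepsilon^2}\int_0^1\frac{4K\varepsilon\,\Delta}{\sqrt{1-t}}\,dt=\frac{24K\ell\Delta}{\varepsilon}.\end{aligned}$$

By (10), the choices $y=\tau+2\varepsilon$ and $y=\tau-2\varepsilon$ make $\mathbb E\varphi(F)$ an upper and a lower bound, respectively, for $\mathbb P(f(F)\le\tau)$. In both cases, (9) and (10) show that $\mathbb E\varphi(X)$ is within $4K\varepsilon$ of $\mathbb P(f(X)\le\tau)$. Thus
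$$d_K\le4K\varepsilon+\frac{24K\ell\Delta}{\varepsilon}.$$
The infimum over $\varepsilon>0$ is $8K\sqrt{6\ell\Delta}\le20K\sqrt{\ell\Delta}$. This proves (4).

### Proof of (5) and (6)

Since $d_K\le1$, we have $d_K\le d_K^{2/3}$. For $nm\ge2$ we also have $\log(enm)\le3\log(nm)$. So raising (4) to the power $2/3$ gives (5).

By (7), $0\le\alpha\le\sqrt{2\log m}$. Hence $\max(1,\alpha^2)\le2\log m$ for $m\ge2$, and (6) follows. ∎

## 5. Sharpness

The following examples are not needed for the proofs. In both, the variables $\xi,\xi_i,\eta_j$ are independent standard Gaussians.

**Theorem A.** Let $nm\ge2$ and $r>0$, and take $X_{ij}=r\eta_j$ and $Y_{ij}=r\xi_i$. Then $\gamma=2r^2$, and
$$\mathbb Ef_k(X)-\mathbb Ef_k(Y)=\sqrt{\gamma/2}\,\bigl(kM_{n,1}+M_{m,k}\bigr).$$
So (1) is attained when $n=1$ or $m=1$, and it is always optimal within a factor $\sqrt2$.

**Theorem B.** Let $m=2$, let row $i$ of $X$ be $(\xi_i,-\xi_i)$, and put $F_{ij}=X_{ij}+r\xi$ with $r>0$. Take $T=\operatorname{Cov}(F)$. Then $\sigma=1$, $\alpha\le1$ and $\Delta=r^2$.

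Almost surely $f_1(X)=\min_i|\xi_i|>0$, while $f_1(F)=f_1(X)+r\xi$. Taking $\tau=0$ gives
$$d_K\ge\mathbb P(\xi\le-1)\,\mathbb P\bigl(\min_i|\xi_i|\le r\bigr)\ge c\min\bigl(1,n\sqrt\Delta\bigr)$$
for an absolute constant $c>0$. Thus the dependence $n\sqrt\Delta$ in (4) is optimal up to the logarithmic factor.
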